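\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}

\title[Legendrian surgery and exotic planar Stein fillings]{Legendrian surgery on planar contact $3$--manifolds and infinitely many exotic Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite connected $2$--complex we construct a planar contact $3$--manifold with infinitely many Stein fillings of that homotopy type which are pairwise homeomorphic and pairwise non-diffeomorphic. In particular, there is a planar contact homology sphere with infinitely many exotic contractible Stein fillings. As in Ozbagci's examples on the unit cotangent bundle of the Klein bottle, the fillings differ only in the attaching circle of one Weinstein $2$--handle, which runs through an orbit of a contactomorphism. Our contactomorphism extends over the fixed part of the filling topologically, while none of its nontrivial powers extends smoothly. The main ingredient is a planar Lefschetz fibration on $Q\times[0,1]$ for a large class of $3$--manifolds $Q$ with torus boundary. We also show that one Legendrian surgery on the unit cotangent bundle of the Klein bottle can produce infinitely many homotopy equivalent, non-diffeomorphic Stein fillings.
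\end{abstract}

\maketitle

\section{Introduction}

Baykur \cite{Baykur} found the first planar contact $3$--manifolds with infinitely many Stein fillings, and Ozbagci \cite{OzBalls} modified them so that the fillings are rational homology balls. In \cite[Theorem~1.1]{OzKlein} Ozbagci traced these examples to the disk cotangent bundle $DT^*K$ of the Klein bottle. He gave a contactomorphism $\Psi$ of its boundary $(ST^*K,\xi_{\mathrm{can}})$ and a Legendrian knot $L$ such that the Stein domains $DT^*K\cup h_{\Psi^{-n}(L)}$, $n\ge0$, are pairwise non-homeomorphic fillings of one planar contact $3$--manifold. Here $X\cup h_L$ denotes the result of attaching a Weinstein $2$--handle to $X$ along $L$. In all these families the fillings are told apart by their fundamental groups. Moreover, since $H_1(DT^*K;\Z)$ is not cyclic, one handle attached to $DT^*K$ never gives a simply connected manifold or an integral homology ball.

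In this paper we replace $DT^*K$ by other Stein domains with planar boundary, and we show that the same operation then produces exotic fillings of any prescribed homotopy type.

\begin{theorem}\label{thm:main}
Let $P$ be a finite connected $2$--complex. There are a Stein domain $N_P$ with planar contact boundary, a contactomorphism $\Psi$ of $\partial N_P$, and a Legendrian knot $L\subset\partial N_P$ with the following properties.
\begin{enumerate}
\item Legendrian surgery along $L$ gives a planar contact $3$--manifold $(Y,\xi)$ with $Y$ hyperbolic. For every $n\ge0$,
\[
X_n=N_P\cup h_{\Psi^{-n}(L)}
\]
is a Stein filling of $(Y,\xi)$ which is homotopy equivalent to $P$.
\item The fillings $X_n$ are pairwise homeomorphic and pairwise non-diffeomorphic.
\item The map $\Psi$ extends to a homeomorphism of $N_P$, and no nonzero power of $\Psi$ extends to a diffeomorphism of $N_P$.
\end{enumerate}
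\end{theorem}

The diffeomorphisms excluded in part~(2) need not preserve orientations or any identification of the boundaries. Every Stein filling of a contact $3$--manifold has the homotopy type of a finite $2$--complex, so the theorem covers all possible homotopy types. Taking $P$ to be a point, or a presentation complex, gives the following.

\begin{corollary}\label{cor:contractible}
There is a planar contact integral homology sphere with infinitely many contractible Stein fillings which are pairwise homeomorphic and pairwise non-diffeomorphic. Every finitely presented group is the fundamental group of the members of an infinite exotic family of Stein fillings of a planar contact $3$--manifold.
\end{corollary}

Infinite exotic families of Stein fillings were first constructed by Akhmedov, Etnyre, Mark and Smith \cite{AEMS}. Later examples have arbitrary fundamental group \cite{AkhOz}, are simply connected with $b_2=2$ \cite{AY}, or have boundaries of support genus one \cite{Yasui}. Among contractible manifolds, exotic Stein pairs are known \cite{AYildiz}, as are infinite exotic families on which no Stein condition is imposed; see \cite{AR,Gompf,AAPY}. To our knowledge, Corollary~\ref{cor:contractible} gives the first contact $3$--manifold, planar or not, with infinitely many non-diffeomorphic contractible Stein fillings. It also appears to give the first planar contact $3$--manifold with infinitely many exotic Stein fillings, or with infinitely many simply connected ones.

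\smallskip
\noindent\emph{Products as planar Lefschetz fibrations.} The manifold $DT^*K$ is diffeomorphic to $Q\times[0,1]$, where $Q$ is the orientable interval bundle over $K$. We show that $Q\times[0,1]$ is a planar Lefschetz fibration for a large family of $3$--manifolds $Q$ with torus boundary (Proposition~\ref{prop:product}). A twist along $\partial Q$ preserves the boundary open book, so it gives a contactomorphism. We then find a member of the family whose fundamental group is normally generated by one element, and for which the twist changes the Seiberg--Witten invariants of a closed manifold.

Several steps follow earlier ideas. Attaching one handle along the orbit of a contactomorphism is the point of view of \cite{OzKlein}, and the underlying torus surgeries are those of \cite[Remark~4]{Baykur}. Adding a $2$--handle to $Q\times[0,1]$ and twisting along $\partial Q$ is Gompf's construction of infinite order corks \cite{Gompf}. We detect the twist by reverse engineering, in the sense of \cite{FPS}. Passing to a hyperbolic boundary, in order to forget the boundary identification, is in the spirit of Akbulut and Ruberman \cite{AR}.

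Teng \cite{Teng} recently showed that infinite order corks can be Stein. Our construction gives one which is compatible with a planar contact structure.

\begin{corollary}\label{cor:cork}
There are a contractible Stein domain $C$ with planar boundary and a contactomorphism of $\partial C$, no nonzero power of which extends to a diffeomorphism of $C$.
\end{corollary}

\smallskip
\noindent\emph{The Klein bottle.} The contact manifold $(ST^*K,\xi_{\mathrm{can}})$ has a unique minimal filling up to homeomorphism \cite{LiOz}. We do not classify the fillings of $\partial N_P$, so Theorem~\ref{thm:main} has no such uniqueness statement. However, part of our argument applies to $ST^*K$ itself, and gives infinite families which no homotopy invariant can separate.

\begin{theorem}\label{thm:klein}
A single Legendrian surgery on $(ST^*K,\xi_{\mathrm{can}})$ yields a planar contact $3$--manifold with infinitely many Stein fillings which are pairwise homotopy equivalent and pairwise non-diffeomorphic. They are rational homology balls with fundamental group $\Z/4$, each obtained from $DT^*K$ by attaching one Weinstein $2$--handle.
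\end{theorem}

We do not determine whether the fillings in Theorem~\ref{thm:klein} are homeomorphic.

\smallskip
\noindent\emph{Outline.} In Section~\ref{sec:openbook} we construct the Lefschetz fibration on $Q\times[0,1]$ and choose $Q$. In Section~\ref{sec:twist} we embed $Q\times[0,1]$ in a closed manifold which detects the twist. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:fillings}, and Theorem~\ref{thm:klein} in Section~\ref{sec:klein}. In Appendix~\ref{app:page} we prove that every knot in a planar contact $3$--manifold can be placed on a planar page.

\section{The open book of \texorpdfstring{$\partial(Q\times[0,1])$}{the double of Q}}\label{sec:openbook}

All Lefschetz fibrations are positive and allowable, with base the disk. We call one \emph{planar} if its fiber is a disk with holes. Its total space has a Stein structure whose boundary contact structure is supported by the induced open book \cite{LP,AO,Plam}. A \emph{page curve} is a homologically nontrivial simple closed curve on a page. It has a Legendrian realization whose contact framing is the page framing, and Legendrian surgery along it adds a right-handed Dehn twist to the monodromy. A positive stabilization changes neither the total space nor the contact structure.

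\subsection{The manifolds \texorpdfstring{$Q$}{Q}}

Write $S^3=\partial(D^2\times D^2)\subset\mathbb C^2$ as the union of the solid tori $V_1=\{|x|=1\}$ and $V_2=\{|y|=1\}$. The angles $\theta=\arg x$ and $\varphi=\arg y$ are coordinates on $T=V_1\cap V_2$. We call a direction \emph{radial} if both angles are constant along it.

Fix $m\ge1$ and a sequence $J_1,\dots,J_r$ of nonempty subsets of $\{1,\dots,m\}$, with repetitions allowed. Choose angles
\[
0<\varphi_1<\dots<\varphi_m<\theta_1<\dots<\theta_r<\pi/2 .
\]
Let $\Lambda\subset V_1$ be the link with components
\[
a_s=\{|x|=1,\ y=\tfrac12e^{i\varphi_s}\},\qquad
c_j=\{x=e^{i\theta_j},\ |y|=R_j(\varphi)\}.
\]
Here $R_j\colon S^1\to(\frac13,\frac23)$ is smooth and equals $\frac12$ outside small neighborhoods of the $\varphi_s$. We require $R_j(\varphi_s)>\frac12$ if $s\in J_j$, and $R_j(\varphi_s)<\frac12$ otherwise. So $c_j$ lies in a meridian disk of $V_1$ and encircles exactly the strands $a_s$ with $s\in J_j$. Frame $\Lambda$ by the radial direction. Let $Q$ be obtained from $V_1$ by $+1$--surgery on each $a_s$ and $-1$--surgery on each $c_j$, and put
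\[
N=Q\times[0,1].
\]
We write $F$ for the disk with $m$ holes such that the exterior of the strands in $V_1$ is $F\times S^1$.

The reflection $\rho\colon(e^{i\theta},te^{i\varphi})\leftrightarrow(te^{i\theta},e^{i\varphi})$ is defined away from the cores of $V_1$ and $V_2$. It fixes $T$ pointwise and reverses orientation. Hence the double $\partial N=Q\cup_T-Q$ is obtained from $S^3$ by the following surgeries:
\begin{itemize}
\item $+1$--surgery on each $a_s$ and each $\rho(c_j)$;
\item $-1$--surgery on each $c_j$ and each $\rho(a_s)$;
\item $0$--surgery on the core of $V_2$, which makes the $\varphi$--circles around it bound disks.
\end{itemize}
We identify $Q\times\{1\}$ with the half coming from $V_1$.

\subsection{A planar open book on the double}\label{subsec:ob}

Let $\chi\colon[0,1]\to[0,1]$ be a nondecreasing smooth function which is $0$ on $[0,\frac34]$ and $1$ near $1$. The map
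\[
\Theta=\arg\bigl(\chi(|x|)\,x+\chi(|y|)\,y\bigr)
\]
is an open book on $S^3$ with binding $\{x=-y\}$. Its pages are disks, since each consists of a graph over the $y$--disk and a graph over the $x$--disk, glued along an arc in $T$. We have $\Theta=\theta$ on $\{|y|\le\frac34\}$ and $\Theta=\varphi$ on $\{|x|\le\frac34\}$.

The curves $a_s$ and $\rho(c_j)$, and the core of $V_2$, are sections of $\Theta$. An integral surgery on a section turns it into a new binding component. The curves $c_j$ and $\rho(a_s)$ lie in pages, and their radial framing is the page framing. So $\partial N$ inherits an open book whose page $\Sigma$ is a disk with $m+r+1$ holes.

\begin{proposition}\label{prop:product}
The manifold $N=Q\times[0,1]$ admits a planar Lefschetz fibration with fiber $\Sigma$ and $m+r$ vanishing cycles, which induces this open book on $\partial N$.
\end{proposition}

For example, let $m=r=2$ and $J_j=\{j\}$. Then $Q$ is Seifert fibered over the disk with two exceptional fibers of order two, so $N\cong DT^*K$. The page has six boundary components and there are four vanishing cycles, as in \cite{OzKlein}.

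To prove Proposition~\ref{prop:product} we find a handle decomposition of $N$ whose belt circles lie on pages. For a component $\kappa$ of $\Lambda$, put $\vartheta_\kappa=\varphi_s$ if $\kappa=a_s$, and $\vartheta_\kappa=\theta_j$ if $\kappa=c_j$. Let $e_\kappa$ be the radial segment from $\kappa$ to $T$ on which $\theta=\varphi=\vartheta_\kappa$. It meets no other component of $\Lambda$. Let $t_\kappa\subset Q$ be an arc which starts on $T$, follows $e_\kappa$, runs once around the core of the surgery solid torus of $\kappa$, and returns to $T$ along $e_\kappa$.

\begin{lemma}\label{lem:handlebody}
The exterior $H$ of the arcs $t_\kappa$ in $Q$ is a handlebody of genus $m+r+1$.
\end{lemma}

\begin{proof}
Sliding one end of $t_\kappa$ along $t_\kappa$ turns it into the union of $e_\kappa$ and the core. So $H$ is the exterior in $F\times S^1$ of the $m$ segments $e_{a_s}$ and the $r$ graphs $c_j\cup e_{c_j}$. The reverse slide turns each of these graphs into a properly embedded arc in the level $F\times\{\theta_j\}$.

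The segments $e_{a_s}$ have disjoint projections to $F$, and no $\theta_j$ lies between their levels. So they can be moved to one level, where they cut $F$ into a disk. Thus $H$ is obtained by attaching one $1$--handle to the exterior, in $F\times[0,1]$, of $r$ arcs lying in distinct levels. Build this exterior from the bottom up. We start with a copy of $F\times[0,1]$, which has genus $m$. At an arc $\eta$ we glue on another copy of $F\times[0,1]$ along $F\setminus\nu(\eta)$, and this amounts to attaching one $1$--handle. The total genus is $m+r+1$.
\end{proof}

Hence $Q$ is obtained from $H$ by attaching $2$--handles with cocores $t_\kappa$. It follows that $N$ is obtained from $H\times[0,1]\cong\natural^{m+r+1}S^1\times D^3$ by attaching $2$--handles with cocores $t_\kappa\times[0,1]$. Their belt circles are the doubles of the $t_\kappa$, and each is framed by the double of any framing of $t_\kappa$.

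\begin{lemma}\label{lem:belt}
The framed link of belt circles is isotopic to a link of page curves $v_\kappa$, lying in distinct pages, each with framing one more than the page framing.
\end{lemma}

\begin{proof}
One of the curves $\kappa$ and $\rho(\kappa)$ lies in the page $\Theta=\vartheta_\kappa$ and has coefficient $-1$. Call it $\kappa^-$. The other one, $\kappa^+$, is a section with coefficient $+1$. The segment $e_\kappa\cup\rho(e_\kappa)$ joins them inside this page. Let $U\subset S^3$ be a thin $\rho$--invariant regular neighborhood of $\kappa^-\cup e_\kappa\cup\rho(e_\kappa)\cup\kappa^+$. These genus two handlebodies are disjoint for different $\kappa$, and the isotopy will take place in $U$, after the surgeries.

The page meets $\partial U$ transversally in two curves. One is parallel to $\kappa^-$. The other, which we call $v_\kappa$, is a band sum of a longitude of $\kappa^-$ and a meridian of $\kappa^+$. It encloses the hole coming from $\kappa^+$, so it is a page curve. Its page framing is the framing given by $\partial U$.

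The torus $T$ cuts $v_\kappa$ into two arcs $v^-$ and $v^+$, on the sides of $\kappa^-$ and $\kappa^+$. Put $b=v^-\cup\rho(v^-)\subset\partial U$. A longitude of $\kappa^-$ is isotopic to the core of its surgery solid torus, so $b$ is the belt circle. The framing of $b$ given by $\partial U$ is $\rho$--invariant, so it is the framing of the belt circle.

We compare $v^+$ with $\rho(v^-)$. In the coordinates $(\theta,\varphi)$ transverse to the segment, the direction of the page turns from $(0,-1)$ in $V_1$, through $(1,-1)$ on $T$, to $(1,0)$ in $V_2$. So we may assume that both arcs run straight along the segment to the points $\pm p$ of the torus $\partial\nu(\kappa^+)$, where $p=(\varepsilon,-\varepsilon)$. On this torus one arc goes from $p$ to $-p$ in the direction $(1,0)$, and the other goes from $p$ to $-p$ in the direction $(0,-1)$. These two pieces have disjoint interiors, and their union is a simple closed curve of class $(1,1)$.

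If $\kappa^+=a_s$, then at the foot of the segment $\partial_\theta$ points along the longitude, and $\partial_\varphi$ points along the positively linking meridian. If $\kappa^+=\rho(c_j)$, the roles of $\theta$ and $\varphi$ are exchanged, which corresponds to the orientation-preserving symmetry $x\leftrightarrow y$. In both cases $(1,1)$ is the surgery slope $+1$. Hence $b$ is obtained from $v_\kappa$ by one slide over $\kappa^+$.

To compute framings, re-embed $U$ in $S^3$ as a standard handlebody, so that $\kappa^-$ and $\kappa^+$ form an unlink and their radial framings are $0$. The framings of $v_\kappa$ and $b$ given by $\partial U$ are then both $0$. Orient the curves so that $\operatorname{lk}(v_\kappa,\kappa^+)=1$. The slide subtracts $\kappa^+$, so it changes a framing $f$ of $v_\kappa$ into the framing $f+1-2=f-1$ of $b$. Thus the framing $0$ of $b$ corresponds to $f=1$.
\end{proof}

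\begin{proof}[Proof of Proposition~\ref{prop:product}]
Surgery on the belt circles turns $\partial N$ into $\#^{m+r+1}S^1\times S^2$. By Lemma~\ref{lem:belt}, this manifold has an open book with page $\Sigma$ in which the dual knots are page curves, framed by one less than the page framing. Let $\phi$ be its monodromy. We recall the well-known reason why $\phi$ is trivial.

Take a base point on one component of $\partial\Sigma$, and arcs $\eta_i$ from it to the other components which cut $\Sigma$ into a disk. The fundamental group of the open book is a quotient of $\pi_1(\Sigma)$ in which the loops $\phi(\eta_i)\eta_i^{-1}$ die. Both groups are free of rank $m+r+1$. Free groups are Hopfian, so these loops are already trivial in $\Sigma$. Hence $\phi$ fixes each $\eta_i$ up to homotopy, and it is isotopic to the identity.

So this open book bounds $\Sigma\times D^2$. Attaching $2$--handles along the dual knots gives a planar Lefschetz fibration $N'$, whose boundary is $\partial N$ with its original open book. Upside down, both $N$ and $N'$ are obtained from $\partial N\times[0,1]$ by attaching $2$--handles along the same framed link, and then gluing in $\natural^{m+r+1}S^1\times D^3$. By Laudenbach and Po\'enaru \cite{LaP}, they are diffeomorphic relative to the boundary.
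\end{proof}

\subsection{A choice of \texorpdfstring{$Q$}{Q}}

Let $m=3$ and $d\ge1$. From now on $Q=Q_d$ is defined by the sequence
\[
\{1,2\}^{d},\quad\{2,3\}^{d},\quad\{1,2\}^{d+1},\quad\{2,3\}^{d},\quad\{1\}^{2d(2d+1)},
\]
where exponents denote repetition. Let $\mu\subset Q$ be a meridian of $a_2$. It is a page curve, parallel to the binding component coming from $a_2$.

\begin{lemma}\label{lem:pi1}
The group $\pi_1(Q_d)$ is normally generated by $\mu$.
\end{lemma}

\begin{proof}
Blow down all the $c_j$. The strands become the closure, in the solid torus $V_1$, of the pure braid $\sigma_1^{2d}\sigma_2^{2d}\sigma_1^{2d+2}\sigma_2^{2d}$. The coefficients of $a_1$ and $a_3$ become
\[
p=1+(2d+1)+2d(2d+1)=(2d+1)^2+1,\qquad q=2d+1 .
\]
Killing $\mu$ amounts to deleting $a_2$ and killing its homotopy class. The strands $a_1$ and $a_3$ form a trivial braid, so their exterior has fundamental group $\langle g_1,g_3\rangle\times\langle z\rangle$. Here $g_1,g_3$ are their meridians and $z^{-1}$ is the class of the $S^1$ factor. The strand $a_2$ represents $z^{-1}g_1^dg_3^dg_1^{d+1}g_3^d$. So the quotient of $\pi_1(Q_d)$ by $\mu$ is
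\[
\langle g_1,g_3,z\mid z\text{ central},\ \ g_1^{p}=g_3^{q}=g_1^dg_3^dg_1^{d+1}g_3^d=z\rangle .
\]
Since $z$ is central, we may permute the last word cyclically, which gives $(g_3^dg_1^d)^2g_1=z$. Thus $g_1$ commutes with $g_3^dg_1^d$, and hence with $g_3^d$. It also commutes with $g_3^{2d+1}=z$, and hence with $g_3$. So the group is abelian. The relation $g_3^{2d+1}=g_1^{2d+1}g_3^{2d}$ gives $g_3=g_1^{2d+1}$, and then $g_1^p=g_3^q$ gives $g_1=1$.
\end{proof}

Let $\partial_0$ be the outer boundary of $F$, and let $\partial_1,\partial_2,\partial_3$ be its holes. Let $A,B\subset F$ be the curves enclosing $\partial_1,\partial_2$ and $\partial_2,\partial_3$, which intersect twice. Place copies of $A,B,A,B$ on four successive levels of $F\times S^1$. Then $Q_d$ is obtained in two steps. First we perform surgeries on these four curves with coefficients
\begin{equation}\label{eq:coeff}
-\tfrac1d,\quad-\tfrac1d,\quad-\tfrac1{d+1},\quad-\tfrac1d
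\end{equation}
relative to the levels. We call the result $Q_d^\circ$. Then we fill each torus $\partial_i\times S^1$, $i=1,2,3$, along a slope which meets $\partial_i$ once. The sets $\{1\}$ only affect the slope for $i=1$.

Let $E$ be the result of $0$--surgery on the four curves. It does not depend on $d$. The manifold $Q_d^\circ$ is obtained from $E$ by surgery on the four dual knots, with the integral coefficients $d,d,d+1,d$ relative to framings which do not depend on $d$.

\begin{lemma}\label{lem:E}
We have $E\cong S\times S^1$, where $S$ is a torus with four holes, and the curves $\partial_i$ are isotopic to $S^1$--fibers in the four boundary tori.
\end{lemma}

\begin{proof}
A $0$--surgery on a curve in a level cuts $F\times S^1$ along that level, attaches a $2$--handle along the curve on both sides, and reglues along the compressed surface. The compressed surface consists of two annuli. So $E$ is a cyclic union of four blocks, each of which is $F\times[0,1]$ with a $2$--handle along $A$ at one end and along $B$ at the other.

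A block is the exterior of the two-bridge link determined by $A$ and $B$, and the $\partial_i$ are meridians of this link. As $A$ and $B$ intersect twice, the link is the unknot. So each block is $D^2\times S^1$, with the $\partial_i$ as fibers, and the gluing annuli are vertical. Hence $E$ is a circle bundle over a connected surface $S$ made of four disks glued along eight pairs of arcs. Thus $\chi(S)=-4$, and $S$ has four boundary components.

Each gluing annulus joins some $\partial_i$ with $i$ odd to some $\partial_j$ with $j$ even. Orient $\partial_1,\partial_3$ as the boundary of $F$, and $\partial_0,\partial_2$ in the opposite way. This orients all the fibers coherently. Since $E$ is orientable, so is $S$. Therefore $S$ has genus one, and the bundle is trivial.
\end{proof}

\section{The twist and the Seiberg--Witten invariants}\label{sec:twist}

\subsection{The twist as a torus surgery}

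Let $\tau$ be the diffeomorphism of $\partial N$ which is supported in the shell $\{\frac23\le|x|\le\frac34\}\subset V_2$ and is given there by
\[
\tau(x,y)=(e^{2\pi if(|x|)}x,\ y),
\]
where $f$ increases smoothly from $0$ to $1$. It is a twist in the $\theta$--direction along a torus parallel to $T$. Since $\Theta=\varphi$ on the shell, $\tau$ preserves every page, and it is the identity near the binding.

By enlarging a collar we write
\begin{equation}\label{eq:N}
N=(Q\times[0,1])\cup(T\times D^2),
\end{equation}
where $\partial Q\times[0,1]$ is glued to the product of $T$ with an arc of $\partial D^2$, and $\tau$ is supported over the complementary arc. In $T\times\partial D^2$ let $u=\mathrm{pt}\times\partial D^2$, and let $\gamma$ be a $\theta$--circle of $T\times\mathrm{pt}$. Suppose that $N$ lies in a $4$--manifold. Then regluing $N$ by $\tau^n$ is the same as regluing $T\times D^2$ so that $u\pm n\gamma$ bounds a disk. We choose the orientation of $\gamma$ so that the sign is $+$ in the regluings used below.

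Let $M$ be a compact oriented $4$--manifold with boundary $T^3$ and $b^+(M)\ge2$. For a primitive class $\sigma\in H_1(\partial M;\Z)$, let $M(\sigma)$ be the result of gluing in $T^2\times D^2$ so that $\sigma$ bounds a disk. For a spin$^c$ structure $\mathfrak t$ on $M$ whose determinant is trivial on $\partial M$, put
\[
\Phi_{\mathfrak t}(\sigma)=\sum_{\mathfrak s|_M=\mathfrak t}\SW(M(\sigma),\mathfrak s).
\]
By the product formula of Morgan, Mrowka and Szab\'o \cite[Theorem~1.1]{MMS}, with suitable choices of signs, $\Phi_{\mathfrak t}$ is the restriction of a linear function on $H_1(\partial M;\Z)$. In particular,
\begin{equation}\label{eq:MMS}
\Phi_{\mathfrak t}(u+n\gamma)=\Phi_{\mathfrak t}(u)+n\,\Phi_{\mathfrak t}(\gamma).
\end{equation}

Let $X$ be a compact oriented $4$--manifold containing $N$. We call an orientation-preserving embedding of $X$ in a closed oriented manifold $Z$ \emph{detecting} if the exterior $M$ of $T\times D^2$ in $Z$ has $b^+(M)\ge2$, and $M(\gamma)$ has a symplectic form, compatible with the orientation, for which its core torus is Lagrangian. This property is preserved when $Z$ is blown up at points outside $X$.

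\begin{lemma}\label{lem:taubes}
For a detecting embedding, $\Phi_{\mathfrak t}(\gamma)=\pm1$ for some $\mathfrak t$.
\end{lemma}

\begin{proof}
Let $\omega$ be the symplectic form, $\mathfrak s_\omega$ its canonical spin$^c$ structure, and $T^*$ the core torus. By Taubes \cite{Taubes1,Taubes2}, $\SW(\mathfrak s_\omega)=\pm1$, and if $\SW(\mathfrak s_\omega+e)\ne0$ with $e\cdot[\omega]=0$, then $e=0$. Since $T^*$ is Lagrangian, $c_1(\mathfrak s_\omega)$ and $[\omega]$ vanish on it. So $\mathfrak t=\mathfrak s_\omega|_M$ has trivial determinant on $\partial M$. Its extensions differ from $\mathfrak s_\omega$ by multiples of the Poincar\'e dual of $T^*$, so only $\mathfrak s_\omega$ contributes to $\Phi_{\mathfrak t}(\gamma)$.
\end{proof}

\subsection{A detecting embedding}

We use the following standard way of embedding $2$--handles.

\begin{lemma}\label{lem:disks}
Let $R$ be an oriented $4$--manifold, and consider a link in $-\partial R$ whose components are null-homotopic in $R$. For all sufficiently negative framings, the components bound disjoint framed disks in a blow-up of $R$.
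\end{lemma}

\begin{proof}
Take generically immersed disks. Each double point can be removed by a connected sum with $\cpbar$, because the unoriented Hopf link bounds two disjoint disks in the punctured $\cpbar$. Tubing a disk to a further exceptional sphere lowers its framing by one.
\end{proof}

If $R$ is the exterior of $X$ in $Z$, then $-\partial R=\partial X$, and neighborhoods of these disks are $2$--handles attached to $X$.

\begin{proposition}\label{prop:detect}
For all large $d$, the manifold $N=Q_d\times[0,1]$ has a detecting embedding in whose exterior the curve $\mu\subset Q_d\times\{1\}$ is null-homotopic.
\end{proposition}

\begin{proof}
Give $T^4=T^2\times S^1\times S^1$ the coordinates $(p_1,p_2,h,u)$ and the symplectic form
\[
\omega=dp_1\wedge du+dp_2\wedge dh+dp_1\wedge dh .
\]
Choose points $q_0,\dots,q_3\in T^2$ with distinct $p_1$--coordinates. The tori $T_i=\{q_i\}\times S^1\times S^1$ are Lagrangian, and their Lagrangian framing is the product framing. Let $S$ be the exterior of the $q_i$ in $T^2$. By Lemma~\ref{lem:E}, the exterior of the $T_i$ is $E\times S^1$, where the last factor is the $u$--circle, $T_i$ corresponds to $\partial_i$, and $\partial_i$ is an $h$--circle. We choose the identification so that $E\times\{\varepsilon\}$ has its own orientation as a part of the boundary of $E\times[-\varepsilon,\varepsilon]$.

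Choose five circles $\ell_1,\dots,\ell_5\subset S$: four $p_2$--circles which separate the $q_i$ from each other, and one $p_1$--circle. The surface $S$ deformation retracts onto their union, so they normally generate $\pi_1(S)$. The tori $\ell_j\times S^1\times\{u_j\}$, for distinct $u_j\notin[-\varepsilon,\varepsilon]$, are disjoint and symplectic, with trivial normal bundles. Along each of them form the symplectic sum \cite{GompfSum} with an elliptic K3 surface along a fiber. We obtain a closed symplectic manifold $Z_1$ in which the $T_i$ are still Lagrangian, and their exterior is
\[
(E\times[-\varepsilon,\varepsilon])\cup R .
\]
The exterior of a fiber in the K3 surface is simply connected. So the sums kill the $\ell_j$, the $h$--circle and the meridians of the five tori, and $R$ is simply connected by van Kampen's theorem.

Apply Lemma~\ref{lem:disks} to the four dual knots in $E\times\{-\varepsilon\}$, together with a copy of $\mu$ in $E\times\{\varepsilon\}$. We take $\mu$ close to the boundary torus containing $\partial_2$. The level $E\times\{-\varepsilon\}$ is oriented as $-E$, so the surgeries \eqref{eq:coeff} have coefficients $-d,-d,-d-1,-d$ there. Hence, for large $d$, the corresponding four $2$--handles embed in a blow-up of $R$, and they miss a disk bounded by $\mu$. The lower boundary of the union of $E\times[-\varepsilon,\varepsilon]$ with these handles is $-Q_d^\circ$. A thin collar of it is a copy of $Q_d^\circ\times[0,1]$. The curve $\mu\times\{1\}$ bounds a disk outside this collar, which runs vertically to $E\times\{\varepsilon\}$ and then into the blow-up of $R$.

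The slopes which fill $Q_d^\circ$ to $Q_d$ meet the $h$--circle once. So does the slope $\gamma$ on $T=\partial_0\times S^1$. Each of these four slopes is therefore the sum of a meridian of $T_i$ and a multiple of the $h$--circle. The corresponding surgeries on the $T_i$ are Luttinger surgeries, so they produce a symplectic manifold $Z^*$ in which the four core tori are Lagrangian \cite{ADK}.

Let $M$ be the exterior in $Z^*$ of the core torus which replaces $T_0$. Then $\partial M=T\times S^1$ and $M(\gamma)=Z^*$. Also $b^+(M)\ge2$, because $M$ contains a blow-up of the exterior of a fiber in a K3 surface. The surgeries on $T_1,T_2,T_3$ are products of Dehn fillings with the $u$--circle. So the collar extends to a copy of $Q_d\times[0,1]$ in $M$, which meets $\partial M$ in the product of $T$ with an arc. By \eqref{eq:N}, the manifold $Z=M(u)$ contains $N$, and this embedding has the required properties.
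\end{proof}

\section{The infinitely many exotic Stein fillings}\label{sec:fillings}

We need two facts about knots. The first was proved by Onaran for the standard contact structures on $S^3$ and $S^1\times S^2$ \cite{Onaran1,Onaran2}. We prove the general case in Appendix~\ref{app:page}.

\begin{lemma}\label{lem:page}
Let $\kappa$ be a knot in a $3$--manifold with a planar open book. For every sufficiently negative framing of $\kappa$, there is a planar open book, obtained by positive stabilizations, in which $\kappa$ is isotopic to a page curve with this page framing.
\end{lemma}

The second fact is that every free homotopy class in a closed connected oriented $3$--manifold contains a knot with hyperbolic complement, by Myers \cite[Theorem~1.1]{Myers} and Thurston \cite{Thurston}. All but finitely many surgeries on such a knot are hyperbolic \cite{Thurston}. A closed hyperbolic $3$--manifold has only finitely many isotopy classes of self-diffeomorphisms, by Mostow rigidity and \cite{GMT}.

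\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix $d$ as in Proposition~\ref{prop:detect}, and give $N$ the Lefschetz fibration of Proposition~\ref{prop:product}.

\emph{The manifold $C$.} Stabilizing next to the binding component parallel to $\mu$, we can make the page framing of $\mu$ as negative as we like \cite[Lemma~3.3]{Etnyre}. These stabilizations take place away from the support of $\tau$. Let $C$ be obtained from $N$ by adding $\mu$ as a vanishing cycle. By Proposition~\ref{prop:detect} and Lemma~\ref{lem:disks}, we may assume that $C$ has a detecting embedding. By Lemma~\ref{lem:pi1}, $C$ is simply connected. It has no handles of index above two, and $\chi(C)=\chi(Q)+1=1$. So $C$ is contractible.

\emph{The manifold $N_P$.} There is a planar Lefschetz fibration $W$ which is homotopy equivalent to $P$. Indeed, $P$ is homotopy equivalent to a wedge of circles with $2$--cells attached. Start from the product of $D^2$ with a disk with holes, and realize the cells one at a time as vanishing cycles, using Lemma~\ref{lem:page}. Capping off the holes of the fiber embeds $W$ in a blow-up of $D^4$, and shows that $H_2(W;\Z)$ is a sublattice of a negative definite diagonal lattice. Put
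\[
N_P=C\,\natural\,W\,\natural\,(S^1\times D^3),
\]
where the sums are formed along the binding. This is again a planar Lefschetz fibration, and we give it the associated Stein structure. Let $\lambda$ be the curve $S^1\times\mathrm{pt}$ in the boundary of the last summand. We have $W\subset\#^j\cpbar$ for some $j$, and $S^1\times D^3\subset S^4$. Taking connected sums of these manifolds with $Z$, we obtain a detecting embedding of $N_P$ in whose exterior $\lambda$ is null-homotopic.

\emph{The contactomorphism.} All these changes avoid the support of $\tau$. So $\tau$ defines diffeomorphisms of $\partial C$ and $\partial N_P$ which preserve the open books. It therefore carries the supported contact structure to another supported contact structure. By Giroux's uniqueness theorem \cite{Giroux} and Gray's theorem, $\tau$ is isotopic to a contactomorphism, on $\partial C$ as well as on $\partial N_P$. Let $\Psi$ be the one on $\partial N_P$.

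\emph{The knot.} Choose a knot in $\partial N_P$ which is homotopic to $\lambda$ and has hyperbolic complement. By Lemma~\ref{lem:page} it has Legendrian representatives $L$ on planar pages, with arbitrarily negative contact framing. We take the framing so negative that the surgered manifold $Y$ is hyperbolic, and that $X_0=N_P\cup h_L$ has a detecting embedding (Lemma~\ref{lem:disks}). Since $L$ lies on a planar page, $(Y,\xi)$ is planar.

The contactomorphism $\Psi^{-n}$ identifies the Legendrian surgeries along $L$ and $\Psi^{-n}(L)$, so every $X_n$ is a Stein filling of $(Y,\xi)$. As $\tau$ fixes $\lambda$, the knot $\Psi^{-n}(L)$ is homotopic to $\lambda$. Hence $X_n\simeq C\vee W\simeq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Since $C$ is contractible, $\tau$ extends to a homeomorphism of $C$ \cite{Freedman,Boyer}. As $\tau$ is the identity where the sums are formed, it extends by the identity over the rest of $N_P$. Using a collar, $\Psi$ also extends to a homeomorphism of $N_P$. Its $n$th power, together with the identity on the handle, is a homeomorphism from $X_n$ to $X_0$.

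Let $X_0\subset Z$ be the detecting embedding, and let $Z'$ be the exterior of $X_0$. The intersection form of $X_0$ is that of $W$, which is negative definite. The orthogonal complement of $H_2(X_0;\mathbb Q)$ in $H_2(Z;\mathbb Q)$ comes from $Z'$. Hence $b^+(Z')=b^+(Z)\ge2$.

For a compact orientable $4$--manifold $X$ whose boundary is diffeomorphic to $Y$, define
\[
I(X)=\sum_g\sum_{\mathfrak s}\SW(X\cup_gZ',\mathfrak s)^2 .
\]
Here $g$ runs over the isotopy classes of all diffeomorphisms $\partial X\to\partial Z'$, and $X\cup_gZ'$ is oriented by $Z'$. The sum is finite because $Y$ is hyperbolic. Clearly $I(X)$ depends only on the unoriented diffeomorphism type of $X$.

The manifold $X_n$ is obtained from $X_0$ by regluing $N_P$ with a power of $\tau$. So it is obtained by regluing $T\times D^2$ so that $u+n\gamma$ bounds a disk. If $M_g$ is the exterior of $T\times D^2$ in $X_0\cup_gZ'$, then
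\[
X_n\cup_gZ'=M_g(u+n\gamma).
\]
The core torus of this filling is null-homologous, since it bounds a copy of $Q$ in $N\subset X_n$. Hence restriction is a bijection from the spin$^c$ structures on $M_g(u+n\gamma)$ to the spin$^c$ structures $\mathfrak t$ on $M_g$ with trivial determinant on the boundary. By \eqref{eq:MMS},
\[
I(X_n)=\sum_{g,\mathfrak t}\bigl(\Phi_{g,\mathfrak t}(u)+n\,\Phi_{g,\mathfrak t}(\gamma)\bigr)^2 ,
\]
where $\Phi_{g,\mathfrak t}$ is the function $\Phi_{\mathfrak t}$ of $M_g$. Only finitely many of the coefficients are nonzero. When $g$ is the gluing map of $Z$, Lemma~\ref{lem:taubes} gives a $\mathfrak t$ with $\Phi_{g,\mathfrak t}(\gamma)=\pm1$. So $I(X_n)$ is a quadratic polynomial in $n$ with positive leading coefficient, and it is strictly increasing for $n\ge n_0$, for some $n_0\ge0$.

Replace $L$ by $\Psi^{-n_0}(L)$. This shifts the index $n$ and preserves everything proved so far. Now the $X_n$, $n\ge0$, are pairwise non-diffeomorphic, which proves part~(2). Finally, if $\Psi^{\pm n}$ extended to a diffeomorphism of $N_P$ for some $n\ge1$, then $X_n$ would be diffeomorphic to $X_0$. This proves part~(3).
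\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:contractible} and \ref{cor:cork}]
The first is Theorem~\ref{thm:main} for a point and for a presentation complex, since the boundary of a contractible $4$--manifold is a homology sphere. For the second, take $C$ with the contactomorphism isotopic to $\tau$ found above. A smooth extension of $\tau^n$ over $C$ can be made the identity near the region where the sums are formed. It would then give a smooth extension of $\Psi^n$ over $N_P$, so $n=0$.
\end{proof}

\section{Relation with the Klein bottle example}\label{sec:klein}

We use the flat model of \cite[\S6.1]{OzKlein}, in which $ST^*K$ is the quotient of $T^3$ by $(\varphi,\psi,\theta)\sim(\varphi+\pi,-\psi,-\theta)$. Let $s$, $t$ and $c$ be the loops in the directions of $\psi$, $\theta$ and $\varphi$. They map to $r$, $1$ and $b$ in $\pi_1(K)=\langle r,b\mid brb^{-1}=r^{-1}\rangle$. By \cite[Lemma~6.1]{OzKlein}, the map $(\varphi,\psi,\theta)\mapsto(\varphi,\psi+\theta,\theta)$ is isotopic to a contactomorphism $f$ of $(ST^*K,\xi_{\mathrm{can}})$, which fixes the classes $s$ and $c$. The fillings of \cite[Theorem~1.4]{OzKlein} come from knots in the classes $(ps+qt)c^2$ with $q\ne0$. We use a class with $q=0$, for which the fundamental group does not change.

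\begin{proof}[Proof of Theorem~\ref{thm:klein}]
The contact structure $\xi_{\mathrm{can}}$ is planar \cite{ObaOz}. Choose a knot in the class $sc^2$ with hyperbolic complement. By Lemma~\ref{lem:page} it has a Legendrian representative $L$ on a planar page, whose contact framing we take to be very negative. Then the Legendrian surgery $(Y,\xi)$ is planar and hyperbolic, and the manifolds $X_n=DT^*K\cup h_{f^{-n}(L)}$ are Stein fillings of it. Their attaching circles are homotopic, so they are homotopy equivalent. Their fundamental group is
\[
\langle r,b\mid brb^{-1}=r^{-1},\ rb^2=1\rangle\cong\Z/4 ,
\]
and $\chi(X_n)=1$, so they are rational homology balls.

Let $\widetilde X_n$ be the unique connected double cover of $X_n$. Over $DT^*K$ it is the orientation cover $DT^*T^2=T^2\times D^2$. Let $\widetilde W$ be the cobordism from $T^3$ to the hyperbolic manifold $\widetilde Y$ formed by the handles along the two lifts of $L$. Then $\widetilde X_n$ is obtained by gluing $T^2\times D^2$ to $\widetilde W$ so that $t+ns$ bounds a disk.

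Identify $T^3$ with the boundary of a neighborhood of a fiber in an elliptic K3 surface, so that $s$ is the meridian. The exterior of the fiber is simply connected. By Lemma~\ref{lem:disks}, if the framing of $L$ is negative enough, then $\widetilde W$ embeds in a blow-up $M$ of this exterior. Thus $M(t+ns)=\widetilde X_n\cup Z'$ for a fixed manifold $Z'$.

The manifold $M(s)$ is a blown-up K3 surface. Its basic classes are the signed sums of all the exceptional classes, with invariants $\pm1$, and no two of them differ by a multiple of the fiber. So $\Phi_{\mathfrak t}(s)=\pm1$ for some $\mathfrak t$. By the linearity of $\Phi_{\mathfrak t}$,
\[
\sum_{\mathfrak s}\bigl|\SW(M(t+ns),\mathfrak s)\bigr|\ge n-|\Phi_{\mathfrak t}(t)| .
\]
Suppose that infinitely many $X_n$ were diffeomorphic. Then their double covers would be diffeomorphic to a single manifold $X$. Since $\widetilde Y$ is hyperbolic, there are only finitely many manifolds $X\cup_gZ'$, so the left side would be bounded for these $n$. This is a contradiction, and hence the $X_n$ represent infinitely many diffeomorphism types.
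\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:page}}\label{app:page}

Let $\Sigma\times[0,1]$ be a slab of pages, shrunk slightly away from the binding. Its complement is a handlebody, so we may assume that $\kappa$ lies in the slab. Fix a segment $J$ of $\partial\Sigma$.

\subsection{Leveled knots}

Let $\eta\subset\Sigma$ be a properly embedded arc with both ends on $J$, and let $t\in[0,1)$. Attach a band to $\Sigma$ at the ends of $\eta$. Then perform $-1$--surgery on the union of $\eta$ and the core of the band, in the page at level $t$. This is a positive stabilization, and the page stays planar. In a Kirby diagram the band is a $1$--handle which the surgery curve cancels. When we cancel, the strands running over the band become parallel copies of $\eta\times\{t\}$, with one full twist of a fixed sign $\epsilon$.

Call a knot in the slab \emph{leveled} if it consists of the following pieces:
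\begin{itemize}
\item one or more properly embedded arcs $\eta_i\times\{t_i\}$ at distinct levels $t_i\in(0,1)$, with ends on $J$, such that no two have linked ends;
\item disjoint arcs in $\Sigma\times\{1\}$;
\item vertical segments in $J\times[0,1]$ which join the ends of these arcs.
\end{itemize}
Given a leveled knot, stabilize along each $\eta_i$ at level $t_i$. The page stays planar, because the ends are unlinked. By the description above, the knot is isotopic to a simple closed curve in the top page which runs once over each new band. This is a page curve. Further stabilizations next to the binding lower its page framing by any desired amount \cite[Lemma~3.3]{Etnyre}. So it suffices to make $\kappa$ leveled, after planar stabilizations.

\subsection{Plat position}

Regard the slab as a ball around $J\times[0,1]$, with $1$--handles attached to its left end, one for each hole. Make $\kappa$ parallel to the cores inside the $1$--handles, and pull its extrema in the direction of $J$ to the two ends of the ball. Then $\kappa$ consists of a braid $w$ on $2k$ strands running along $J$, a trivial tangle on the right, and arcs $\zeta_1,\dots,\zeta_k$ on the left. Each $\zeta_i$ is a trivial cap or runs once over one $1$--handle.

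Orient $\kappa$, and number the $\zeta_i$ in the order in which it traverses them. Choose levels $0<t_1<\dots<t_{2k}<1$. At the cost of changing $w$, we may assume that $\zeta_i$ rises monotonically from level $t_{2i-1}$ to level $t_{2i}$. Such an arc is determined by the homotopy class of its projection to $\Sigma$. This class is trivial, or a standard loop around one hole in one of the two directions.

We construct a leveled knot $\kappa_0$ with the same left part. Take points
\[
P_1<\dots<P_{2k}<P'_{2k}<\dots<P'_1
\]
on $J$, and let $\eta_j$ be an arc parallel to $J$ from $P_j$ to $P'_j$, at level $t_j$. In the top page join $P'_{2i}$ to $P'_{2i+1}$, with indices modulo $2k$, by disjoint arcs close to $J$. At a level between $t_{2i-1}$ and $t_{2i}$ take an arc with adjacent ends $z_i<z_i'$ on $J$, which goes around the same hole as $\zeta_i$, or is trivial if $\zeta_i$ is. We place it, and join it up by short arcs in the top page, in one of two ways:
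\begin{itemize}
\item $P_{2i-1}<z_i<z_i'<P_{2i}$, joining $P_{2i-1}$ to $z_i$ and $z_i'$ to $P_{2i}$;
\item $P_{2i-1}<P_{2i}<z_i<z_i'$, with $z_i,z_i'$ next to $P_{2i}$, joining $P_{2i-1}$ to $z_i'$ and $P_{2i}$ to $z_i$.
\end{itemize}
The two choices run around the hole in opposite directions, and we take the one that agrees with $\zeta_i$. The result is a leveled knot $\kappa_0$. After pushing the short arcs down to the appropriate levels, its left part is $\zeta_1\cup\dots\cup\zeta_k$, and its right part is a trivial tangle.

Hence $\kappa$ is obtained from $\kappa_0$ by inserting a braid into the middle of the strands $\eta_j$. The two knots traverse the $\zeta_i$ in the same order and the same directions. So, after permuting and flipping the caps on the right, we may take this braid to be pure.

\subsection{Inserting pure braids}

Stabilize at level $0$ along a small trivial arc near the middle of $J$, and lead two of the arcs, $\eta_i$ and $\eta_j$, over the new band. The knot remains leveled in the new open book. In the old slab, we have inserted $A_{ij}^\epsilon$, where $A_{ij}$ is the standard generator of the pure braid group.

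The central full twist $\Delta^2$ is a product of all the $A_{ij}$, each taken once. So $A_{ij}^{-\epsilon}\Delta^{2\epsilon}$ is a product of the remaining generators, with exponent $\epsilon$. Thus we can insert any pure braid, up to a power of $\Delta^2$. Such a power does not change the knot, since it is undone by rotating the tangle on the right. Therefore $\kappa$ is leveled after planar stabilizations, and Lemma~\ref{lem:page} follows. \qed

\begin{thebibliography}{99}

\bibitem{AAPY} S. Akbulut, A. Akhmedov, B. D. Park and E. Z. Y\i ld\i z, \emph{Contractible fillings, exotic embeddings of homology three-spheres, and braided surface bundles}, arXiv:2612.17198.

\bibitem{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. 5 (2001).

\bibitem{AR} S. Akbulut and D. Ruberman, \emph{Absolutely exotic compact $4$--manifolds}, Comment. Math. Helv. 91 (2016).

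\bibitem{AY} S. Akbulut and K. Yasui, \emph{Infinitely many small exotic Stein fillings}, J. Symplectic Geom. 12 (2014).

\bibitem{AYildiz} S. Akbulut and E. Z. Y\i ld\i z, \emph{Knot concordances in $S^1\times S^2$ and exotic smooth structures}, J. G\"okova Geom. Topol. 13 (2019).

\bibitem{AEMS} A. Akhmedov, J. B. Etnyre, T. E. Mark and I. Smith, \emph{A note on Stein fillings of contact manifolds}, Math. Res. Lett. 15 (2008).

\bibitem{AkhOz} A. Akhmedov and B. Ozbagci, \emph{Exotic Stein fillings with arbitrary fundamental group}, Geom. Dedicata 195 (2018).

\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003).

\bibitem{Baykur} R. \.I. Baykur, \emph{Planar contact $3$--manifolds with infinitely many Stein fillings}, arXiv:2607.21303.

\bibitem{Boyer} S. Boyer, \emph{Simply-connected $4$--manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986).

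\bibitem{Etnyre} J. B. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004).

\bibitem{FPS} R. Fintushel, B. D. Park and R. J. Stern, \emph{Reverse engineering small $4$--manifolds}, Algebr. Geom. Topol. 7 (2007).

\bibitem{Freedman} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).

\bibitem{GMT} D. Gabai, G. R. Meyerhoff and N. Thurston, \emph{Homotopy hyperbolic $3$--manifolds are hyperbolic}, Ann. of Math. 157 (2003).

\bibitem{Giroux} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol.~II.

\bibitem{GompfSum} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem{Gompf} R. E. Gompf, \emph{Infinite order corks}, Geom. Topol. 21 (2017).

\bibitem{LaP} F. Laudenbach and V. Po\'enaru, \emph{A note on $4$--dimensional handlebodies}, Bull. Soc. Math. France 100 (1972).

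\bibitem{LiOz} Y. Li and B. Ozbagci, \emph{Fillings of unit cotangent bundles of nonorientable surfaces}, Bull. Lond. Math. Soc. 50 (2018).

\bibitem{LP} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. 143 (2001).

\bibitem{MMS} J. W. Morgan, T. S. Mrowka and Z. Szab\'o, \emph{Product formulas along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. 4 (1997), 915--929.

\bibitem{Myers} R. Myers, \emph{Excellent $1$--manifolds in compact $3$--manifolds}, Topology Appl. 49 (1993).

\bibitem{ObaOz} T. Oba and B. Ozbagci, \emph{Canonical contact unit cotangent bundle}, Adv. Geom. 18 (2018).

\bibitem{Onaran1} S. Onaran, \emph{Invariants of Legendrian knots from open book decompositions}, arXiv:0905.2238.

\bibitem{Onaran2} S. Onaran, \emph{On the support genus of Legendrian knots}, arXiv:2005.04173.

\bibitem{OzBalls} B. Ozbagci, \emph{Contact $3$--manifolds with infinitely many rational homology ball Stein fillings}, arXiv:2610.34381.

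\bibitem{OzKlein} B. Ozbagci, \emph{Legendrian surgery on the unit cotangent bundle of the Klein bottle and infinitely many Stein fillings}, arXiv:2611.19217.

\bibitem{Plam} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. 11 (2004).

\bibitem{Taubes1} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).

\bibitem{Taubes2} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995).

\bibitem{Teng} Y. Teng, \emph{Infinite order corks that admit Stein structures}, arXiv:2608.17462.

\bibitem{Thurston} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\bibitem{Yasui} K. Yasui, \emph{Partial twists and exotic Stein fillings}, arXiv:1406.0050.

\end{thebibliography}

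\end{document}
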